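# The sharp rate of selection in the Peano phenomenon with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a scalar ODE with a repulsive drift of order $|x|^\alpha$, perturbed by a small self-similar noise $\varepsilon B$ of index $H$. For fractional Brownian motion we prove that the extremal solutions are selected in the whole subcritical range $1-1/H<\alpha<1$. The probability of deviating from them lies between $\exp(-C\varepsilon^{-\theta})$ and $\exp(-c\varepsilon^{-\theta})$, where
$$\theta=\min\Big\{\frac{1-\alpha}{1-H(1-\alpha)},\ \frac{2(1-\alpha)}{1+|\alpha|}\Big\}.$$
For $\alpha>0$ we also prove selection for general self-similar noises with stationary increments, without assuming uniqueness, adaptedness or transience.

## 1. Introduction and results

Fix $c_\pm>0$ and $\alpha<1$, and put
$$A=\frac1{1-\alpha},\qquad b(x)=(c_+1_{x>0}-c_-1_{x<0})|x|^\alpha,\qquad x^\pm(t)=\pm\big(c_\pm(1-\alpha)t\big)^A .$$
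We set $b(0)=0$; for $\alpha\le0$ any finite value would do. The functions $x^\pm$ are the extremal solutions of $\dot x=b(x)$, $x(0)=0$. Consider
$$X^\varepsilon_t=\int_0^t b(X^\varepsilon_s)\,ds+\varepsilon B_t, \tag{$E_\varepsilon$}$$
where $B$ is self-similar with index $H$. We always assume the subcriticality condition $H<A$, which is equivalent to $\alpha>1-1/H$.

Let $t_\varepsilon=\varepsilon^{1/(A-H)}$. As in [DF, PP], the rescaled process
$$X_t=t_\varepsilon^{-A}X^\varepsilon_{t_\varepsilon t}\tag{1}$$
solves $(E_1)$, driven by a copy of $B$.

### 1.1 Previous results

For Brownian noise, Bafico and Baldi [BB] proved convergence in law to a mixture of $x^+$ and $x^-$. For $0\le\alpha<1$, Gradinaru, Herrmann and Roynette [GHR] found the large deviation speed $\varepsilon^{-2(1-\alpha)/(1+\alpha)}$; see also [BGL]. Stable and stable-like Lévy noises are treated in [FH, PaP].

Pilipenko and Proske [PP] proved convergence for general self-similar noise and $|\alpha|<1$, under three hypotheses: weak uniqueness for $(E_1)$, transience ($|X_t|\to\infty$ a.s.), and a growth condition on $B$. For fractional Brownian motion (fBm) they verified transience only when $\alpha>0$.

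The best result I know for fBm is due to Gassiat and Mądry [GM]. For $\alpha>1-1/(2H)$ they prove selection. They also bound the tail of the escape time of $(E_1)$ by $C\exp(-cT^{\kappa'})$, for every
$$\kappa'<\tfrac23\big(\min(A,1)-H\big).\tag{2}$$
They raise two problems: to reach the threshold $1-1/H$, and to improve (2), which they do not expect to be optimal. Theorem 1 solves both.

### 1.2 Solutions

As in [GM], we represent a standard fBm with $H\in(0,1)$ as
$$B_t=c_H\int_{\mathbb R}\big((t-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,dW_s,$$
where $W$ is a two-sided Brownian motion for a filtration $(\mathcal F_t)$. A *solution* of $(E_1)$ is a continuous adapted process $X$ with $X_0=0$ and the following property.

* If $\alpha>-1$, then $(E_1)$ holds with a Lebesgue integral.
* If $\alpha\le-1$, so that $b$ is not locally integrable, then $D=X-B$ satisfies $D'=b(X)$ on the open set $\{t:X_t\ne0\}$, and for some constant $\Gamma$
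$$E\big(|D_t-D_s|\,\big|\,\mathcal F_s\big)\le\Gamma (t-s)^{1+\alpha H},\qquad 0\le t-s\le1.\tag{3}$$

The second class contains the solutions with distributional drift studied in [GM], by the well-posedness lemma in their Section 2.1. A solution of $(E_\varepsilon)$ is a process whose rescaling (1) solves $(E_1)$, with $\Gamma$ independent of $\varepsilon$. Uniqueness is never assumed. The positive constants $c,C$ may change from line to line. They may depend on $\alpha,H,c_\pm,\Gamma$, but not otherwise on the solution.

Let $\eta>0$ be the constant of Lemma 1 below. For a solution of $(E_1)$ define
$$\Lambda=\sup\{t:|X_t|\le1\},$$
$$\tau=\inf\{s:\text{ for some sign }\sigma,\ \ \sigma X_{s+t}\ge\max(2,\eta t^A)\ \text{ for all }t\ge0\}.$$
Clearly $\Lambda\le\tau$.

### 1.3 New results

**Theorem 1.** *Let $B$ be an fBm with $H\in(0,1)$, and let $1-1/H<\alpha<1$. Put*
$$\kappa=\min\Big\{1,\ \frac{2(1-H(1-\alpha))}{1+|\alpha|}\Big\},\qquad\theta=\frac{\kappa}{A-H}.$$

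*(i) Every solution of $(E_1)$ satisfies, for all $T\ge C$,*
$$e^{-CT^\kappa}\le P(\Lambda\ge T)\le P(\tau\ge T)\le e^{-cT^\kappa}.$$

*(ii) For every solution of $(E_\varepsilon)$ there is a random sign $\sigma_\varepsilon$ such that $X^\varepsilon_t/x^{\sigma_\varepsilon}(t)\to1$ a.s. as $t\to\infty$. Each sign has probability at least $c$.*

*(iii) Let $S>0$ and $0<\delta<\min_\pm|x^\pm(S/3)|$. For small $\varepsilon$, with constants depending also on $S$ and $\delta$,*
$$e^{-C\varepsilon^{-\theta}}\le P\Big(\min_\pm\sup_{[0,S]}|X^\varepsilon-x^\pm|>\delta\Big)\le P\Big(\sup_{[0,S]}|X^\varepsilon-x^{\sigma_\varepsilon}|>\delta\Big)\le e^{-c\varepsilon^{-\theta}}.$$

There are three regimes.

| Regime | Parameters | $\kappa$ | $\theta$ |
|---|---|---|---|
| I | $\alpha\le0,\ A-H\le\frac12$ | $2(A-H)$ | $2$ |
| II | $\alpha>0,\ H\ge\frac12$ | $\frac{2(A-H)}{2A-1}$ | $\frac{2(1-\alpha)}{1+\alpha}$ |
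| III | $H<\frac12,\ A-H>\frac12$ | $1$ | $\frac1{A-H}$ |

The exponent $\kappa$ always exceeds the bound in (2), and in regimes I and II it is at least three times that bound. In regime II the speed does not depend on $H$ and equals the Brownian speed of [GHR].

The second theorem removes the uniqueness and transience hypotheses of [PP] when $\alpha>0$ and the noise has stationary increments.

**Theorem 2.** *Let $0<\alpha<1$. Let $B$ be càdlàg and self-similar with index $H\in(0,A)$, with stationary increments. Assume that $P(B_1=0)=0$ and that $B_t=o(t^A)$ a.s. as $t\to\infty$.*

*Then there are random signs $\sigma_\varepsilon$, whose law does not depend on $\varepsilon$, such that almost surely every pathwise solution of $(E_\varepsilon)$ satisfies $X^\varepsilon_t/x^{\sigma_\varepsilon}(t)\to1$ as $t\to\infty$. Moreover, for each $S>0$,*
$$\sup_{X^\varepsilon}\ \sup_{[0,S]}|X^\varepsilon-x^{\sigma_\varepsilon}|\to0\quad\text{in probability as }\varepsilon\to0,$$
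*where the first supremum is over all pathwise solutions.*

By Borel–Cantelli along dyadic times, the growth assumption holds whenever $E\log^+\sup_{[0,1]}|B|<\infty$. So the theorem covers, for example, Hermite processes and continuous linear fractional stable motions.

**Scope.** The two theorems give convergence in law to $p\,\delta_{x^+}+(1-p)\delta_{x^-}$ whenever $\alpha>0$. For fBm and $\alpha\le0$ they give it whenever uniqueness in law holds, as is assumed in [PP]. Without uniqueness, they show that every limit point has this form, with $p\in[c,1-c]$. I do not prove uniqueness, nor new existence results for $\alpha\le-1$, and I do not identify the constants in the exponentials.

## 2. Deterministic estimates

Let $g$ be càdlàg. Say that $X$ is *driven by $g$* if $D=X-g$ is continuous and $D_t-D_s=\int_s^tb(X_u)\,du$ whenever $\inf_{(s,t)}|X|>0$. All the solutions above have this property. The next lemma is a variant of the deterministic estimates in [PP].

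**Lemma 1.** *There are $C,\eta>0$, depending only on $\alpha$ and $c_\pm$, such that the following hold for every $X$ driven by $g$.*

*(a) $\sup_{u\le t}|X_{s+u}|\le C\big(|X_s|+t^A+\sup_{u\le t}|g_{s+u}-g_s|\big)$.*

*(b) If $\sigma X_s=a>0$ and $|g_{s+t}-g_s|\le a/2+\eta t^A$ for all $t\ge0$, then $\sigma X_{s+t}\ge\max(a/4,\eta t^A)$ for all $t\ge0$.*

*(c) For all $S,\delta>0$ there is $\delta'>0$ with the following property. Suppose that $X_0=0$ and $\sup_{[0,S]}|g|\le\delta'$. Suppose also that for some $s\le\delta'$ we have $\sigma X_{s+t}\ge\eta t^A$ for all $t\ge0$. Then $\sup_{[0,S]}|X-x^\sigma|\le\delta$.*

*Proof.* In (a) and (b) we may take $s=0$ and $g_0=0$.

(a) Let $m=\sup_{[0,t]}|D|$, and suppose $m>4(|X_0|+\sup_{[0,t]}|g|)$. On some subinterval, $|D|$ runs from $m/2$ to $m$ while staying in $[m/2,m]$. There $m/4\le|X|\le2m$. Hence $m/2\le Cm^\alpha t$, so $m\le Ct^A$.

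(b) Take $\sigma=+$, and suppose $t=\inf\{u:X_u\le\eta u^A\}$ is finite. By right-continuity, $t>0$ and $X_t\le\eta t^A$. On $[0,t]$ we have $X=a+I+g$, where $I_u=\int_0^ub(X)$ is increasing. Thus $a/2+I_t\le2\eta t^A$. For $u\in[t/2,t)$ it follows that
$$2^{-A}\eta t^A\le X_u\le 3a/2+I_t+\eta t^A\le7\eta t^A .$$
Since $1+A\alpha=A$, this gives $I_t\ge c\eta^\alpha t^A$, with $c$ independent of $\eta$. For small $\eta$ this contradicts $I_t\le2\eta t^A$.

So $X_t>\eta t^A$ for all $t$. Then also $X_t\ge a/2-\eta t^A$, and averaging the two bounds gives $X_t\ge a/4$.

(c) Take paths $X^k$, driven by $g^k$, that satisfy the hypotheses with $\delta'_k\to0$ and a common sign $\sigma$. By (a), $|X^k_t|\le C(t^A+\delta_k')$ on $[0,S]$. Together with the lower bound, this shows that the functions $X^k-g^k$ are eventually equi-Lipschitz on each $[a,S]$ with $a>0$.

Hence every subsequence has a further subsequence converging uniformly on $[0,S]$. The limit $x$ satisfies $\eta t^A\le\sigma x(t)\le Ct^A$ and solves $\dot x=b(x)$ on $(0,S]$. Therefore $x=x^\sigma$. ∎

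For $0<\alpha<1$ we will also use the expansion bound
$$b(x)-b(y)\ge c\,w^{\alpha-1}(x-y),\qquad -w\le y\le x\le w.\tag{4}$$

## 3. Gaussian tools

In Sections 3–6, $B$ is an fBm. Given $\mathcal F_s$, the variable $B_t$ is Gaussian with variance $c(t-s)^{2H}$. We write $g(I)$ for the increment of $g$ over an interval $I$.

If $H\le\frac12$ and the intervals $I_j$ are disjoint, then
$$\operatorname{Var}\sum a_jB(I_j)\le2\sum a_j^2|I_j|^{2H}.\tag{5}$$
Indeed, the covariances between distinct increments are nonpositive. So the inequality holds even after adding $\operatorname{Var}\sum|a_j|B(I_j)$ to the left side.

### 3.1 Shifts of the noise

Let $J$ be the causal linear operator determined by
$$c_H\int_0^t(t-s)^{H-1/2}(Jv)_s\,ds=\int_0^tv_s\,ds,$$
and put $\|v\|_*=\|Jv\|_{L^2(0,\infty)}$. The beta integral shows that $J1_{[a,a')}(t)$ is a constant multiple of $(t-a)_+^{1/2-H}-(t-a')_+^{1/2-H}$. This is the kernel of an increment of an fBm of index $1-H$. Hence
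$$\|1_I\|_*=C|I|^{1-H}.\tag{6}$$
If $H\ge\frac12$ and the $I_j$ are disjoint, then (5) for the index $1-H$ gives
$$\Big\|\sum a_j1_{I_j}\Big\|_*^2\le C\sum a_j^2|I_j|^{2-2H}.\tag{7}$$
If $H<\frac12$, then $(Jv)_t=C\int_0^t(t-s)^{-1/2-H}v_s\,ds$ for $v\in L^1$. By Fubini's theorem,
$$\|v\|_*^2=C\iint|t-s|^{-2H}v_sv_t\,ds\,dt\tag{8}$$
whenever the integral converges absolutely.

**Lemma 2.** *Let $u$ be progressively measurable and vanish before time $s\ge0$, with $\int u^2\le M$ a.s. Put*
$$\tilde B_t=B_t-c_H\int_0^t(t-z)^{H-1/2}u_z\,dz .$$
*There is a probability $Q\sim P$, equal to $P$ on $\mathcal F_s$, such that the $Q$-law of $\tilde B$ given $\mathcal F_s$ is the $P$-law of $B$ given $\mathcal F_s$. For every event $G$,*
$$P(G\mid\mathcal F_s)\ge e^{-M}Q(G\mid\mathcal F_s)^2,\qquad P(G)\ge e^{-M}Q(G)^2 .$$

*Proof.* Apply Girsanov's theorem with density $Z=\exp(\int u\,dW-\frac12\int u^2)$. We have $E(Z^2\mid\mathcal F_s)\le e^M$, and the inequalities follow from Cauchy–Schwarz. ∎

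*Shifting by $v$* will mean applying Lemma 2 with $u=Jv$, so that $B_t=\tilde B_t+\int_0^tv$.

### 3.2 Solutions do not stick at zero

**Lemma 3.** *(a) If $-1<\alpha\le0$, then for $0\le t-s\le1$,*
$$E\Big(\int_s^t|b(X_z)|\,dz\,\Big|\,\mathcal F_s\Big)\le C(t-s)^{1+\alpha H}.$$

*(b) For every $\alpha\in(1-1/H,1)$ there are $r,t_*\in(0,1]$ such that $P(\pm X_{t_*}\ge r)\ge\frac14$. If $\alpha\le0$, then also $P(|X_{n+1}|\ge r\mid\mathcal F_n)\ge\frac12$ for all $n\ge0$.*

*Proof.* (a) The case $\alpha=0$ is trivial. For $\alpha<0$ we use a first-moment version of the sewing arguments of [BLM].

Let $\max(-1,1-1/H)<a<0$, set $|0|^a=\infty$, and let $Z$ be standard normal. The function $x\mapsto E|x+\rho Z|^a$ is bounded by $C\rho^a$ and has Lipschitz constant at most $C\rho^{a-1}$.

Let $V$ be adapted and absolutely continuous, and put $t_k=t-2^{-k}(t-s)$. Conditioning on $\mathcal F_{t_{k+1}}$ gives
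$$\Big|E\big(|B_t+V_{t_{k+1}}|^a-|B_t+V_{t_k}|^a\,\big|\,\mathcal F_{t_{k+1}}\big)\Big|\le C\int_{t_k}^{t_{k+1}}(t-z)^{-H(1-a)}|V_z'|\,dz .$$
Sum over $k$ and use Fatou's lemma. For $G\in\mathcal F_s$ we obtain
$$E\big(1_G|B_t+V_t|^a\big)\le CP(G)(t-s)^{aH}+C\int_s^t(t-z)^{-H(1-a)}E\big(1_G|V'_z|\big)\,dz.\tag{9}$$

Take $a=\alpha$, and let $V$ be $X-B$, stopped when $\int_s^\cdot|b(X)|$ reaches $N$. Then $|V'|\le C|B+V|^\alpha$. So the integrable function $\mu(t)=E(1_G|V_t'|)$ satisfies
$$\mu(t)\le CP(G)(t-s)^{\alpha H}+C\int_s^t(t-z)^{-H(1-\alpha)}\mu(z)\,dz .$$
Since $H(1-\alpha)<1$, the singular Gronwall lemma gives $\mu(t)\le CP(G)(t-s)^{\alpha H}$ for a.e. $t\in(s,s+1]$. The constant does not depend on $N$. Integrate in $t$ and let $N\to\infty$.

(b) If $\alpha\le0$, then (3) holds for all $s$, by (a) or by definition. If $\alpha>0$, it holds for $s=0$, by Lemma 1(a).

Choose $H<\gamma<1+\alpha H$ and put $r=t_*^\gamma$. Condition on $\mathcal F_s$, for $s$ as above. The event $|D_{s+t_*}-D_s|>r$ has probability at most $Ct_*^{1+\alpha H-\gamma}$. The event $|X_s+B_{s+t_*}-B_s|<2r$ has probability at most $Ct_*^{\gamma-H}$. Choose $t_*$ so that both bounds are at most $\frac18$. Taking $s=0$ gives the first claim, and taking $s=n+1-t_*$ gives the second. ∎

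*Remark (existence).* These estimates also produce solutions for all $\alpha>\max(-1,1-1/H)$, as in [BLM]. Take bounded Lipschitz drifts $b_k$ with $|b_k|\le|b|$ and $b_k=b$ on $\{1/k\le|x|\le k\}$. The corresponding solutions $X^k$ satisfy Lemmas 1(a) and 3(a) uniformly in $k$. For $\alpha\le0$, (9) with some $a<\alpha$ also bounds $E\int_0^T|X^k_t|^a\,dt$. This gives tightness, uniform integrability of the drifts and, for $\alpha\le0$, uniformly small occupation time near $0$. So every limit point is a solution.

### 3.3 Bad times of the noise are rare

Let $\omega$ be a continuous positive function on $[0,\infty)$. Call $s$ an *$\omega$-bad time* for a path $g$ if $|g_{s+t}-g_s|>\omega(t)$ for some $t\ge0$. For an integer $T\ge1$, let $N_\omega(g)$ be the number of cells $[n,n+1)$, $0\le n<T$, that contain an $\omega$-bad time. Put
$$q(\omega)=P\big([0,1)\text{ contains an }(\omega/2)\text{-bad time for }B\big).$$

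**Lemma 4.** *Suppose that $\omega(t)\ge c_0(R+t^A)$ with $R\ge1$, and that $q(\omega)\le\beta/4$. Then*
$$P(N_\omega(B)\ge\beta T)\le e^{-c\Psi},\qquad \Psi=\begin{cases}T^\kappa&\text{if }H\le\frac12\text{ or }\alpha\le0,\\ \min\{T^{2(A-H)},\,R^{2\alpha}T^{2-2H}\}&\text{otherwise.}\end{cases}$$
*The constant $c$ may depend on $c_0$ and $\beta$, but not on $R$ or $T$.*

*Proof.* We combine Gaussian isoperimetry with a greedy choice of intervals, in the spirit of [CLL]. Let $\|h\|$ denote the Cameron–Martin norm of $B$. Borell's inequality [Bo] implies that if $P(B\in\mathcal A)\ge\frac12$, then
$$P\big(B\notin\mathcal A+\{\|h\|\le\rho\}\big)\le e^{-\rho^2/2}.$$
By stationarity and Markov's inequality, this applies to $\mathcal A=\{N_{\omega/2}\le\beta T/2\}$. Also $N_\omega(g+h)\le N_{\omega/2}(g)+N_{\omega/2}(h)$. It therefore suffices to show that $N_{\omega/2}(h)\ge\beta T/2$ implies $\|h\|^2\ge c\Psi$.

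For such an $h$, choose an $(\omega/2)$-bad time $s_1$ in the leftmost bad cell, with a witness $t_1$. Put $I_1=[s_1,s_1+t_1]$, discard the cells that meet $I_1$, and repeat. The resulting intervals $I_j$ are disjoint. With $\ell_j=\max(1,|I_j|)$, each $I_j$ meets at most $3\ell_j$ cells. Thus
$$\sum\ell_j\ge\beta T/6,\qquad|h(I_j)|\ge c(R+\ell_j^A).$$
We use the standard bound $|\sum a_jh(I_j)|^2\le\|h\|^2\operatorname{Var}\sum a_jB(I_j)$.

If $H\le\frac12$, take $a_j=h(I_j)\ell_j^{-2H}$ and apply (5):
$$2\|h\|^2\ge\sum h(I_j)^2\ell_j^{-2H}\ge c\sum\ell_j^{2(A-H)}\ge cT^{\min(1,2(A-H))}=cT^\kappa .$$

Now let $H>\frac12$. If some $|I_j|>T$, that interval alone gives $\|h\|^2\ge cT^{2(A-H)}\ge c\Psi$. Otherwise all the $I_j$ lie in $[0,2T]$. Since the increments of $B$ are positively correlated,
$$(2T)^H\|h\|\ge\sum|h(I_j)|\ge c\sum(R+\ell_j^A).$$
If $\alpha\le0$, then $A\le1$ and the last sum is at least $cT^A$. If $\alpha>0$, then $R+\ell^A\ge R^{1-1/A}\ell=R^\alpha\ell$, and the sum is at least $cR^\alpha T$. In both cases $\|h\|^2\ge c\Psi$. ∎

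## 4. The upper bound

We prove that $P(\tau>T)\le Ce^{-cT^\kappa}$ for large integers $T$. After decreasing $c$, this gives the upper bound in Theorem 1(i).

### 4.1 The case $\alpha\le0$

As in [DF, GM], the solution makes repeated attempts to escape. Instead of waiting for the memory of the noise to fade, we count the attempts at all integer times together.

Take $r$ from Lemma 3, and let
$$\omega(t)=r/2+K\min(t,1)+\eta(t-1)_+^A .$$
Since $B$ is continuous and $B_t=o(t^A)$, we have $q(\omega)\to0$ as $K\to\infty$. Fix $K\ge1$ with $q(\omega)\le1/32$, and put $M=5K+10$.

**Escape criterion** (valid for every $\alpha$). *If $\sigma X_s\ge r$ and*
$$|B_{s+t}-B_s-\sigma M\min(t,1)|\le\omega(t)\tag{10}$$
*for all $t\ge0$, then $\tau\le s+1$ and $\sigma X_t\to+\infty$.*

To see this, note that the drift points away from $0$. So for $t\le1$, as long as $X$ has not vanished, $\sigma X_{s+t}\ge r/2+(M-K)t$. Hence $X$ does not vanish on $[s,s+1]$, and $a=\sigma X_{s+1}\ge4K+10$. Moreover,
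$$|B_{s+1+t}-B_{s+1}|\le\omega(1)+\omega(1+t)\le a/2+\eta t^A .$$
Lemma 1(b) now proves the criterion.

Put $p=\exp(-M^2\|1_{[0,1)}\|_*^2)$. Choose $R\ge1$ such that $\omega_1(t)=R+\eta t^A/2$ satisfies $q(\omega_1)\le p/32$. Then choose an integer $L\ge1$ such that
$$\omega_1(t)+M\le\omega(t)\qquad\text{for }t\ge L.\tag{11}$$
Define the $\mathcal F_{n+L}$-measurable events
$$G_n=\{|B_{n+t}-B_n|\le\omega(t)\text{ for all }t\le L\},$$
$$E_n=\{|X_n|\ge r,\text{ and (10) holds with }s=n,\ \sigma=\operatorname{sign}X_n\text{ for all }t\le L\}.$$
Shifting by $\operatorname{sign}(X_n)M1_{[n,n+1)}$ gives
$$P(E_n\mid\mathcal F_n)\ge p\,1_{|X_n|\ge r}P(G_n\mid\mathcal F_n)^2\ge p\big(1_{|X_n|\ge r}-2P(G_n^c\mid\mathcal F_n)\big).\tag{12}$$

Let $\zeta=p/64$. Suppose $Y_n\in[0,1]$ is $\mathcal F_{n+L}$-measurable for each $n$. Azuma's inequality, applied on each residue class modulo $L$, gives
$$P\Big(\Big|\sum_{n<T}\big(Y_n-E(Y_n\mid\mathcal F_n)\big)\Big|>\zeta T\Big)\le Ce^{-cT}.$$
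Apply this to the indicators of $\{|X_{n+1}|\ge r\}$, $G_n^c$ and $E_n$, and use Lemmas 3(b) and 4. Outside an event of probability $Ce^{-cT^\kappa}$, we get
$$\sum_{n<T}1_{|X_n|\ge r}\ge(\tfrac12-\zeta)T-1,\qquad\sum_{n<T}P(G_n^c\mid\mathcal F_n)\le(\tfrac18+\zeta)T,\qquad N_{\omega_1}(B)<\frac{pT}8,$$
and, by (12),
$$\sum_{n<T}1_{E_n}\ge(p/4-4\zeta)T-1=\frac{3pT}{16}-1 .$$
For large $T$ there is therefore an $n<T$ such that $E_n$ occurs and $n$ is not $\omega_1$-bad. By (11), inequality (10) then holds at $s=n$ for all $t\ge0$. Hence $\tau\le T$.

### 4.2 The case $\alpha>0$

Let $\omega(t)=R+\eta t^A$ and $w=2R$. Here $R\ge R_0\ge4$, and $R_0$ is so large that $q(\omega)\le1/16$. If $|X_s|\ge w$ and $s$ is not $\omega$-bad, then $\tau\le s$ by Lemma 1(b). Thus
$$P(\tau>T)\le P(N_\omega(B)\ge T/4)+P(B\in\Sigma).$$
Here $\Sigma$ is the set of continuous noise paths for which some pathwise solution from $0$ spends time at most $T/4$ outside $[-w,w]$ during $[0,T]$. This set is closed, by Lemma 1(a), Arzelà–Ascoli and Fatou's lemma.

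We show that $\Sigma$ is thin in one Gaussian direction. A related use of monotonicity appears in [SM].

Let $f(t)=\min(t,1)$. Suppose that $g+\lambda_1f$ and $g+\lambda_2f$ belong to $\Sigma$, with $\lambda_1>\lambda_2$ and corresponding solutions $X^1,X^2$. The difference $Z=X^1-X^2$ satisfies
$$Z'=b(X^1)-b(X^2)+(\lambda_1-\lambda_2)1_{t<1},\qquad Z_0=0 .$$
Since $b$ is continuous, $Z$ is positive immediately after $0$. Since $b$ is increasing, $Z$ is then nondecreasing, and $Z_1\ge\lambda_1-\lambda_2$.

The times in $[1,T]$ at which both solutions lie in $[-w,w]$ form a closed set of measure at least $T/2-1$. At the last such time $t$, (4) gives
$$2w\ge Z_t\ge(\lambda_1-\lambda_2)\exp(cw^{\alpha-1}T).$$
So the set $\{\lambda:g+\lambda f\in\Sigma\}$ has diameter at most $2w\exp(-cw^{\alpha-1}T)$.

By (6), $f$ lies in the Cameron–Martin space. Hence $B=\hat B+\xi f$, where $\xi$ is a nondegenerate Gaussian variable independent of $\hat B$. Conditioning on $\hat B$ and using Lemma 4, we get
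$$P(\tau>T)\le e^{-c\Psi}+CR\exp(-cR^{\alpha-1}T).$$
If $H\le\frac12$, take $R=R_0$. If $H>\frac12$, take $R=R_0L^A$ with $L=T^{(2H-1)/(2A-1)}$. Then $R^{\alpha-1}=c/L$, and
$$T/L=L^{2A-2}T^{2-2H}=T^\kappa\le T^{2(A-H)}.\tag{13}$$
In both cases $P(\tau>T)\le Ce^{-cT^\kappa}$. ∎

## 5. The lower bound

We prove that, for large $T$,
$$P\Big(\min_{[T,3T]}|X|\le1\Big)\ge e^{-CT^\kappa}.\tag{14}$$
This gives the lower bound in Theorem 1(i).

### 5.1 Regime I: push the solution back

Choose $K\ge1$, independent of $T$, such that each of the events
$$\{|X_T|\le KT^A\},\qquad\{|B_{2T}-B_s|\le1+K(2T-s)^A\text{ for all }s\in[T,2T]\}$$
has probability at least $\frac34$. For the first event use Lemma 1(a). For the second, reverse time and use that an fBm is continuous and $o(t^A)$.

Let $\ell_k=2^{-k}T$, and shift by
$$v=-\operatorname{sign}(X_T)\,M\sum_{k\ge0}\ell_k^{A-1}1_{[2T-\ell_k,2T)}.$$
By (6) and $A>H$, we have $\|v\|_*\le CM\sum\ell_k^{A-H}\le CMT^{A-H}$. If $X_T\neq0$, then also $\int_s^{2T}|v|\ge2^{-A}M(2T-s)^A$ for $s\in[T,2T]$.

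With $Q$-probability at least $\frac12$, both events above hold with $\tilde B$ in place of $B$. Suppose that they do, and that $|X|>1$ throughout $[T,2T]$, say $X>1$.

Let $s$ be the last time in $[T,2T]$ with $X_s\le K(2T-s)^A$. For $s<t<2T$ we have $b(X_t)\le c_+(2T-t)^{A-1}$, because $\alpha\le0$. Therefore
$$X_{2T}\le1+\big(2K+c_+/A-2^{-A}M\big)(2T-s)^A\le1$$
if $M$ is a large constant. This is a contradiction.

So the event in (14) has $Q$-probability at least $\frac12$. Lemma 2 gives (14), since $\kappa=2(A-H)$.

### 5.2 Regime II: hold the solution at an intermediate height

Take $L\in[1,T]$ as in (13); when $H=\frac12$ this means $L=1$. Put $t_n=nL$, $N=\lceil T/L\rceil$ and $w=ML^A$. Since $Lw^{\alpha-1}=M^{\alpha-1}$, we can fix $M$ so large that
$$L^H\le \frac w{32},\qquad L\sup_{|x|\le2w}|b(x)|\le\frac w{16},\qquad L\sup_{[w/2,\,3w/2]}b'\le\frac18 .$$
For $n\ge1$ let $d_n=2^{-n-2}w+4L^H$, so that $d_n\le w/4$. Let $y_n$ be the projection of $X_{t_n}-w$ onto $[-d_n,d_n]$. Shift by the adapted step function
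$$v=\begin{cases}w/L&\text{on }[0,t_1),\\-b(w)-y_n/L&\text{on }[t_n,t_{n+1}),\ 1\le n<N,\\-3w/L&\text{on }[t_N,t_{N+1}),\end{cases}$$
with $v=0$ afterwards. Apply (6) to the term $b(w)1_{[t_1,t_N)}$, and (7) to the rest. By (13) and $L\le T$, every sample path satisfies
$$\|v\|_*^2\le C\big(w^{2\alpha}T^{2-2H}+w^2L^{-2H}+N\big)\le CT^\kappa .$$

The small-ball estimate of [MR] states that $P(\sup_{[0,1]}|B|\le x)\ge\exp(-Cx^{-1/H})$ for $0<x\le1$. So the event $\{\sup_{[0,3T]}|\tilde B|\le L^H/2\}$ has $Q$-probability at least $e^{-CT/L}=e^{-CT^\kappa}$. Note that $T\le t_N<t_{N+1}\le3T$. On this event we follow the equation $X=\int(b(X)+v)+\tilde B$ step by step.

*First step.* For $t\le t_1$, as long as $|X|\le2w$, we have $|X_t-wt/L|\le w/16+L^H$. So $|X|$ does not reach $2w$, and $|X_{t_1}-w|\le d_1$.

*Middle steps.* Let $1\le n<N$ and suppose $|X_{t_n}-w|\le d_n$. On $[t_n,t_{n+1}]$,
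$$X_t-w=y_n\Big(1-\frac{t-t_n}L\Big)+\int_{t_n}^t\big(b(X_s)-b(w)\big)\,ds+\tilde B_t-\tilde B_{t_n}.$$
As long as $|X-w|\le2d_n$, the integral is at most $d_n/4$ in absolute value. The noise increment is at most $L^H\le d_n/4$. So $|X-w|$ does not reach $2d_n$, and
$$|X_{t_{n+1}}-w|\le d_n/4+L^H\le d_{n+1}.$$

*Last step.* On $[t_N,t_{N+1}]$, as long as $0<X<2w$,
$$X_t\le\tfrac54w-3w(t-t_N)/L+w/16+L^H .$$
Hence $X$ hits $0$ in this interval.

Lemma 2 now gives (14).

### 5.3 Regime III: make the drift average to zero

In this regime $A>H+\frac12$, so $\alpha>-1$. With $a=\min(\alpha,0)$ we also have
$$H(2-a)<1.\tag{15}$$
This is clear if $\alpha\ge0$. If $\alpha<0$, then $H(2-\alpha)=H+H/A<\frac12+\frac12$.

Let $U$ be the stationary solution of $dU=-U\,dt+dB$. It is a centred Gaussian process whose covariance at lag $t$ is $O((1+t)^{2H-2})$ [CKM]. The function $m\mapsto E\,b(m+U_0)$ is continuous and has the sign of $m$ for large $|m|$. Choose a zero $m$ of this function, and put
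$$F(y)=b(y)+y-m,\qquad\text{so that}\qquad EF(m+U_0)=0.$$
The solution of $Y_t=\int_0^t(m-Y_s)\,ds+B_t$ is
$$Y_t=m(1-e^{-t})+U_t-e^{-t}U_0=m(1-e^{-t})+B_t-\int_0^te^{-(t-s)}B_s\,ds .$$
Its mean and variance are bounded. By Minkowski's inequality, the conditional standard deviation of $Y_t$ given $\mathcal F_{t-z}$ is at least $cz^H(1-\frac z{1+H})$ for $z\le\min(t,1)$. Hence
$$\operatorname{Var}(Y_t\mid\mathcal F_s)\ge c\min(t-s,1)^{2H}.\tag{16}$$

We claim that
$$E\|F(Y)1_{[0,T)}\|_*^2\le CT.\tag{17}$$

First let $0<s<t\le s+1$. We have $|F(y)|\le C|y|^a(1+y^2)$. Apply Hölder's inequality with an exponent $\nu>1$ such that $\nu a>-1$. Then condition on $\mathcal F_s$ and use (16). This gives
$$E|F(Y_s)F(Y_t)|\le C\min(s,1)^{aH}(t-s)^{aH}.$$
By (8) and (15), it follows that $E\|F(Y)1_{[0,1)}\|_*^2\le C$. It also follows that the pairs $s,t\in[1,T]$ with $|t-s|\le1$ contribute at most $CT$ to $E\|F(Y)1_{[1,T)}\|_*^2$.

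Next let $s\ge1$ and $t\ge s+1$. By (16), the mean and covariance matrix of $(Y_s,Y_t)$ stay in a compact set of nondegenerate Gaussian parameters. For a nondegenerate Gaussian pair $(Z_1,Z_2)$, the quantity $EF(Z_1)F(Z_2)$ is a smooth function of the parameters, so it is Lipschitz on compact sets. It vanishes when $Z_2$ is independent of $Z_1$ and distributed as $m+U_0$.

The parameters of $(Y_s,Y_t)$ differ from those of such a pair by $O(e^{-t}+(t-s)^{2H-2})$. Therefore
$$|EF(Y_s)F(Y_t)|\le C(t-s)^{2H-2}.$$
These pairs also contribute at most $CT$ in (8), which proves (17).

For the given solution $X$ we have $\|F(X)1_{[0,T)}\|_*<\infty$ a.s. If $\alpha\ge0$, this holds because $F(X)$ is pathwise bounded on $[0,T]$. If $\alpha<0$, then Lemma 3(a) and (15) give
$$E\Big(\int_s^{s+1}(t-s)^{-2H}|b(X_t)|\,dt\,\Big|\,\mathcal F_s\Big)\le C\sum_{k\ge0}2^{-k(1+\alpha H-2H)}\le C .$$
So the integral (8) for $|b(X)|1_{[0,T)}$ has finite expectation, and the remaining term $X-m$ is pathwise bounded.

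Let $u=-J(F(X)1_{[0,T)})$, and let $\vartheta$ be the minimum of $T$ and the first time at which $\int_0^tu^2=MT$. Apply Lemma 2 to $u1_{[0,\vartheta]}$. On $[0,\vartheta]$ we have $B=\tilde B-\int F(X)$, and so
$$X_t=\int_0^t(m-X_s)\,ds+\tilde B_t .$$
Thus $X$ agrees on $[0,\vartheta]$ with the process $\tilde Y$ obtained from $\tilde B$ as $Y$ is obtained from $B$.

Since $J$ is causal, $\vartheta<T$ implies $\|F(\tilde Y)1_{[0,T)}\|_*^2\ge MT$. By (17), $Q(\vartheta<T)\le C/M$. On the other hand, $Q(|\tilde Y_T|\le1)\ge c$ for $T\ge1$. For a large constant $M$ we conclude that $Q(|X_T|\le1)\ge c/2$. Lemma 2 gives (14) with $\kappa=1$. ∎

## 6. Proof of Theorem 1(ii) and (iii)

(ii) By (1) we may take $\varepsilon=1$. Part (i) shows that $\tau<\infty$ a.s. Let $\sigma$ be the corresponding sign. Apply Lemma 1(c) to $\lambda^{-A}X_{\lambda t}$ and let $\lambda\to\infty$. This gives $X_\lambda/x^\sigma(\lambda)\to1$.

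To bound the probability of each sign, take $\omega,M,p$ as in Section 4.1; their definitions make sense for every $\alpha$. Shift by $\pm M1_{[t_*,t_*+1)}$ and use the escape criterion at time $t_*$. Arguing as in (12) with $L=\infty$, and using Lemma 3(b), we get
$$P(\sigma=\pm)\ge p\big(P(\pm X_{t_*}\ge r)-2q(\omega)\big)\ge3p/16 .$$

(iii) Let $\tau$ refer to the rescaled process (1). By Lemma 1(c),
$$P\Big(\sup_{[0,S]}|X^\varepsilon-x^{\sigma_\varepsilon}|>\delta\Big)\le P(\tau\ge\delta'/t_\varepsilon)+P\Big(\varepsilon\sup_{[0,S]}|B|>\delta'\Big)\le e^{-ct_\varepsilon^{-\kappa}}+Ce^{-c\varepsilon^{-2}} .$$
Since $t_\varepsilon^{-\kappa}=\varepsilon^{-\theta}$ and $\theta\le2$, the upper bound follows.

For the lower bound, apply (14) with $T=S/(3t_\varepsilon)$. On that event, $|X^\varepsilon_t|\le t_\varepsilon^A$ for some $t\in[S/3,S]$. For small $\varepsilon$, the path $X^\varepsilon$ is then at distance more than $\delta$ from both $x^+$ and $x^-$. ∎

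## 7. Proof of Theorem 2

We first work with $\varepsilon=1$. By the Peano–Carathéodory theorem and Lemma 1(a), global pathwise solutions exist from every initial time and position. By Arzelà–Ascoli, the functions $X-B$, where $X$ ranges over the solutions from $(0,0)$, form a compact subset of $C([0,\infty))$. The existence of a solution with a given Borel property defines an analytic set of noise paths. So the events below are measurable after completion.

Put
$$R_s=2\sup_{t\ge0}\big(|B_{s+t}-B_s|-\eta t^A\big).$$
These variables are finite and identically distributed. By Fatou's lemma, $\liminf_{n\to\infty}R_n<\infty$ a.s. along the integers. If $|X_s|>R_s$, then Lemma 1(b) applies at time $s$. Call a solution on $[s,\infty)$ *trapped* if $|X_u|\le R_u$ for all rational $u\ge s$.

**Step 1. Almost surely, for every $s$, any two trapped solutions on $[s,\infty)$ agree at time $s$.**

This is the expansion argument of [PP, Example 2]. Suppose $X_s>Y_s$. Then $X-Y$ is nondecreasing. There is a random $K<\infty$ such that $R_n\le K$ for infinitely many integers $n\ge s$.

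By Lemma 1(a), both solutions are bounded on all the corresponding intervals $[n,n+1]$ by a constant depending only on $K$. By (4), each such interval multiplies $X-Y$ by at least a fixed factor greater than $1$. This contradicts $X_n-Y_n\le2K$ along the subsequence.

**Step 2. Almost surely, no solution from $(0,0)$ is trapped.**

For rational $s\ge0$, let $\mathcal Z_s$ be the event that some trapped solution starts from $0$ at time $s$.

Let $h>0$ be rational. On $\mathcal Z_0\cap\mathcal Z_h$, Step 1 shows that a trapped solution from $(0,0)$ vanishes at time $h$. Hence, by Lemma 1(a),
$$|B_h|=\Big|\int_0^hb(X_s)\,ds\Big|\le Ch\Big(h^A+\sup_{[0,h]}|B|\Big)^\alpha .$$
By self-similarity,
$$P(\mathcal Z_0\cap\mathcal Z_h)\le P\Big(|B_1|\le Ch^{1-H(1-\alpha)}\big(h^{A-H}+\sup_{[0,1]}|B|\big)^\alpha\Big).$$
As $h\to0$, the right side tends to $P(B_1=0)=0$.

Stationarity of increments and Bonferroni's inequality give, for every $k$,
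$$1\ge kP(\mathcal Z_0)-\sum_{1\le i<j\le k}P(\mathcal Z_0\cap\mathcal Z_{(j-i)h}).$$
Let $h\to0$ and then $k\to\infty$. This shows that $P(\mathcal Z_0)=0$.

**Step 3. All solutions escape by a common time and with a common sign.**

Outside $\mathcal Z_0$, the open conditions $|X_u|>R_u$, for rational $u$, cover the compact set of solutions from $(0,0)$. Take a finite subcover and apply Lemma 1(b). We obtain a finite time $\tau^*$ such that each solution satisfies
$$\sigma X_{\tau^*+t}\ge\eta t^A\quad\text{for all }t\ge0,$$
for some sign $\sigma$. Take the least such $\tau^*$. No solution from $(0,0)$ vanishes at time $\tau^*+1$.

Suppose two solutions $X^+$ and $X^-$ had opposite signs. Solve the equation backwards from position $0$ at time $\tau^*+1$. Differences of solutions are continuous, and $X^+_0=X^-_0$. So this backward solution meets $X^+$ or $X^-$ at some nonnegative time. Concatenating at that time, and extending forwards, gives a solution from $(0,0)$ that vanishes at $\tau^*+1$. This is a contradiction. Hence $\sigma$ depends only on $B$.

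Finally, let $\sigma_\varepsilon$ and $\tau^*_\varepsilon$ be these functionals of the rescaled noise $t_\varepsilon^{-H}B_{t_\varepsilon t}$. Their laws do not depend on $\varepsilon$. The asymptotics as $t\to\infty$ follow from Lemma 1(c), as in Section 6. The same lemma gives
$$P\Big(\sup_{X^\varepsilon}\sup_{[0,S]}|X^\varepsilon-x^{\sigma_\varepsilon}|>\delta\Big)\le P(\tau^*>\delta'/t_\varepsilon)+P\Big(\varepsilon\sup_{[0,S]}|B|>\delta'\Big)\longrightarrow0 .\qquad∎$$
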